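\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Mata}{\operatorname{A}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\urk}{\operatorname{urk}}
\newcommand{\grk}{\operatorname{grk}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Vect}{\operatorname{span}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\renewcommand{\L}{\mathbb{L}}
\def\calA{\mathcal{A}}
\def\calD{\mathcal{D}}
\def\calM{\mathcal{M}}
\def\calR{\mathcal{R}}
\def\calV{\mathcal{V}}
\def\bfG{\mathbf{G}}
\def\bfB{\mathbf{B}}
\def\bfH{\mathbf{H}}
\def\lcro{\mathopen{[\![}}
\def\rcro{\mathclose{]\!]}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Not}[Def]{Notation}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
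\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}

\title{Large primitive spaces of bounded rank matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every linear space of matrices of bounded rank is built from a compression space and a primitive space.
We prove that, over a field with more than $r$ elements, a primitive space with upper-rank $r$ has dimension at most $\binom{r+1}{2}$, and that it is equivalent to a space of alternating matrices as soon as its dimension exceeds $\binom{r}{2}+1$. Over a field with $q\leq r$ elements, we prove that the greatest dimension is exactly $\binom{r+1}{2}+\binom{r-q+1}{2}+2$.
We also find the greatest dimension of a linear or affine space of matrices over a finite field whose upper-rank increases under an extension of scalars.

As a consequence, we obtain for every field and all $n\geq p>r\geq 2$ the optimal bound on the dimension beyond which a linear or affine space of $n$ by $p$ matrices of rank at most $r$ lies in a compression space, and we extend the Atkinson--Lloyd structure theorem below that bound.
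\end{abstract}

\section{Introduction}

Let $\K$ be a field and $S$ be a linear or affine subspace of the space $\Mat_{n,p}(\K)$ of $n$ by $p$ matrices. The \textbf{upper-rank} $\urk S$ is the greatest rank of a matrix of $S$. The spaces $PSQ$, with $P$ and $Q$ invertible, are called \textbf{equivalent} to $S$. Denote by $\calR(s,t)$ the space of all matrices that vanish outside of their first $s$ rows and first $t$ columns. The spaces that are equivalent to it are the \textbf{compression spaces}, and $S$ is called \textbf{$r$-decomposable} when it is equivalent to a subspace of $\calR(s,t)$ with $s+t=r$. Then $\urk S\leq r$. The converse fails, as is shown by the space $\Mata_3(\K)$ of all $3$ by $3$ alternating matrices.

The theory of large spaces of bounded rank asks how far this converse holds when $\dim S$ is large, and what replaces it when it fails. It starts with the following result.

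\begin{theo}[Flanders \cite{Flanders}, Meshulam \cite{Meshulam}]
Let $n\geq p\geq r$. A linear subspace of $\Mat_{n,p}(\K)$ with upper-rank at most $r$ has dimension at most $nr$.
\end{theo}

Spaces whose dimension is close to $nr$ were classified by Atkinson and Lloyd \cite{AtkLloyd} and Beasley \cite{Beasley} for $\#\K>r$, and by de Seguins Pazzis \cite{dSPclass} for all fields. In order to go further, de Seguins Pazzis developed the theory of quasi-range-compatible affine maps \cite{dSPQRC}, from which he obtained the following theorem.

\begin{theo}[de Seguins Pazzis \cite{dSPrevisited}]\label{secondclass}
Let $n\geq p>r\geq 2$, and let $S$ be a linear subspace of $\Mat_{n,p}(\K)$ with $\urk S\leq r$. Assume that $\dim S\geq n(r-2)+2(p-r)+2$, this bound being increased by $2$ if $\#\K=2$. Then $S$ is $r$-decomposable, with one exception up to equivalence, for which $(n,p,r)=(4,4,3)$ and $\#\K=3$.
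\end{theo}

This bound is optimal for $r=p-1$. At the other extreme, for large fields and for $r$ at most of the order of $\sqrt{p}$, the greatest dimension of a space that is not $r$-decomposable is known to be $n(r-2)+3$ \cite[Theorem 2]{AtkLloydPrim}. The obstacle to further progress lies in the following notion, which is due to Atkinson and Lloyd \cite{AtkLloydPrim}.

\begin{Def}
A non-zero linear subspace $S$ of $\Mat_{n,p}(\K)$ with upper-rank $r$ is \textbf{primitive} when:
\begin{enumerate}[(P1)]
\item $Sx\neq\{0\}$ and $y^TS\neq\{0\}$ for all non-zero $x\in\K^p$ and $y\in\K^n$;
\item the kernels of the rank $r$ matrices of $S$ span $\K^p$, and the kernels of their transposes span $\K^n$.
\end{enumerate}
\end{Def}

Condition (P2) means that, in every space equivalent to $S$, deleting one row or one column leaves the upper-rank unchanged. Primitive spaces are the building blocks of all spaces of bounded rank. Over large fields they are classified for $r\leq 3$ \cite{AtkinsonPrim,EisenbudHarris}, and the basic ones among them are known for $r=4$ over the complex numbers \cite{HuangLandsberg}. The last section of \cite{dSPrevisited} recasts the study of large spaces as the study of large primitive spaces, a key example being $\Mata_{r+1}(\K)$ for even $r$.

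Here, we address three problems.

\begin{itemize}
\item \emph{How large can a primitive space with upper-rank $r$ be?}
If $\#\K>r$, we show that its dimension is at most $\binom{r+1}{2}$, and that only spaces of alternating matrices exceed $\binom r2+1$ (Theorem \ref{largefields}). If $\#\K=q\leq r$, the greatest dimension is $\binom{r+1}{2}+\binom{r-q+1}{2}+2$ (Theorem \ref{smallfields}). This gives the exact maximum in every case, except when $r\geq 5$ is odd and $\#\K>r$, where we only obtain the upper bound $\binom r2+1$.

\item \emph{Up to which dimension do finite fields have bounded rank spaces of their own?}
Theorem \ref{jump} gives, for every finite field, the greatest dimension of a space with upper-rank at most $r$ that acquires a matrix of greater rank over an extension field.

\item \emph{What is the structure of large spaces of bounded rank?}
Theorem \ref{optimal} gives the optimal form of Theorem \ref{secondclass} for all $n\geq p>r\geq2$ and all fields, both for linear and for affine subspaces. It comes from Theorem \ref{structure}, by which a space of dimension greater than $n(r-k)+\binom{k+1}{2}$ is built from a primitive space with upper-rank less than $k$. For this it suffices that $\#\K>k+1$, however large $r$ is.
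\end{itemize}

The proofs use neither range-compatible maps nor Theorem \ref{secondclass}. They rest on elementary algebraic geometry over the algebraic closure of $\K$. The common tools are collected in Section \ref{tools}. The first problem is treated in Sections \ref{largesection} and \ref{smallsection}, the second one in Section \ref{jumpsection}, and the third one in Section \ref{structuresection}.

\section{Extension and degeneration techniques}\label{tools}

\subsection{Extension of scalars}

Throughout, $\L$ is an algebraic closure of $\K$. A property holds for a \emph{generic} point of an irreducible variety over $\L$ when it holds on a dense open subset.

\begin{Not}
For an affine subspace $S$ of $\Mat_{n,p}(\K)$, we denote by $S_\L$ its affine span in $\Mat_{n,p}(\L)$. The \textbf{generic rank} of $S$ is $\grk S:=\urk S_\L$.
\end{Not}

We have $\grk S\geq\urk S$, with equality if $\K$ is infinite. Equality also holds if $S$ is linear and $\#\K>\urk S$, because a non-zero homogeneous polynomial of degree at most $q$ cannot vanish everywhere on $\F_q^d$. If $S$ is primitive and $\grk S=\urk S$, then $S_\L$ is clearly primitive.

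The following classical fact goes back to \cite{Flanders}. It is obtained from the coefficient of $\tau$ in the minors of size $1+\rk A$.

\begin{lemma}[Tangent space lemma]\label{tangent}
Let $A$ and $B$ be linear maps between the same two finite-dimensional vector spaces over $\L$. If $\rk(A+\tau B)\leq\rk A$ for all $\tau\in\L$, then $B(\Ker A)\subset\im A$.
\end{lemma}

\subsection{Degenerations}

The group $\bfG:=\GL_n(\L)\times\GL_p(\L)$ acts on $\Mat_{n,p}(\L)=\L^n\otimes\L^p$ by $(P,Q)\cdot M=PMQ^T$. We denote by $\bfB$ its subgroup of pairs of upper-triangular matrices, and by $E_{a,b}=e_a\otimes e_b$ the matrix units. A \textbf{degeneration} of a linear subspace $T$ is a point of the closure of its $\bfG$-orbit in the Grassmannian.

We shall use Borel's fixed point theorem \cite[Theorem 10.4]{Borel}: \emph{a connected solvable linear algebraic group acting on a non-empty projective variety over $\L$ has a fixed point.} Its application to extremal problems on spaces of matrices is borrowed from Draisma, Kraft and Kuttler \cite{DKK} and from Omladi\v{c} and \v{S}ivic \cite{OmladicSivic}.

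\subsection{Exterior products}

Set $\calA_k:=\Lambda^k\L^n\otimes\Lambda^k\L^p$. The rule $(u\otimes v)\wedge(u'\otimes v')=(u\wedge u')\otimes(v\wedge v')$ turns $\bigoplus_k\calA_k$ into a commutative algebra on which $\bfG$ acts by automorphisms. For a matrix $M=(m_{a,b})\in\calA_1$, set
$$\exp(M):=\bigwedge_{a,b}(1+m_{a,b}E_{a,b})=\sum_k M^{(k)},\qquad M^{(k)}\in\calA_k.$$
The coordinates of $M^{(k)}$ are the $k$ by $k$ minors of $M$. Since $E_{a,b}\wedge E_{a,b}=0$, we have $\exp(M+N)=\exp(M)\wedge\exp(N)$.

Given subspaces $V\subset\L^n$ and $W\subset\L^p$ of dimensions $s$ and $t$, we set
$$\calR(V,W):=V\otimes\L^p+\L^n\otimes W.$$
A product of more than $s+t$ elements of $\calR(V,W)$ is zero. A product of exactly $s+t$ of them is a sum of terms $(v\wedge u)\otimes(w\wedge u')$ with $v\in\Lambda^sV$ and $w\in\Lambda^tW$. Hence its product with an element $\omega$ of $\calA_d$ depends only on the image of $\omega$ in $\Lambda^d(\L^n/V)\otimes\Lambda^d(\L^p/W)$.

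The next lemma isolates consequences of a rank condition that survive every extension of scalars.

\begin{lemma}\label{products}
Let $S$ be a linear subspace of $\Mat_{n,p}(\K)$ with $\urk S<m$.
\begin{enumerate}[(a)]
\item We have $N_1\wedge\cdots\wedge N_m=0$ for all $N_1,\dots,N_m$ in $S_\L$.
\item Let $S'$ be a linear subspace of $S$ that is included in $\calR(V,W)$, where $c:=\dim V+\dim W\leq m$. Then $M^{(m-c)}\wedge N_1\wedge\cdots\wedge N_c=0$ for all $M\in S$ and all $N_1,\dots,N_c$ in $S'_\L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By multilinearity we can take the $N_i$'s in $S$, respectively in $S'$. For $M\in S$, the left-hand side of
$$\sum_{I\subset\lcro 1,c\rcro}(-1)^{c-\#I}\exp\Bigl(M+\sum_{i\in I}N_i\Bigr)=\exp(M)\wedge\bigwedge_{i=1}^c\bigl(\exp(N_i)-1\bigr)$$
has no component of degree $m$. With $c=m$ this gives (a). In case (b), the right-hand side equals $\exp(M)\wedge N_1\wedge\cdots\wedge N_c$, which gives the result.
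\end{proof}

\section{Primitive spaces over large fields}\label{largesection}

\subsection{Main result}

\begin{theo}\label{largefields}
Let $S$ be a primitive subspace of $\Mat_{n,p}(\K)$ with upper-rank $r$. Assume that $\#\K>r$ or, more generally, that $\grk S=r$. Then:
\begin{enumerate}[(a)]
\item $\dim S\leq\binom{r+1}{2}$;
\item if $\dim S>\binom r2+1$, then $r$ is even, $n=p=r+1$, and $S$ is equivalent to a subspace of $\Mata_{r+1}(\K)$.
\end{enumerate}
\end{theo}

For even $r\geq 2$, the space $\Mata_{r+1}(\K)$ is primitive with upper-rank $r$, since every line of $\K^{r+1}$ is the kernel of an alternating matrix. Thus (a) is optimal for even $r$, and $\Mata_{r+1}(\K)$ is the only extremal space up to equivalence. For $r=3$, the bound $\binom r2+1=4$ is attained by the classical primitive space of all maps $v\mapsto u\wedge v$ from $\K^4$ to $\Lambda^2\K^4$ \cite{AtkinsonPrim}. We make no claim of optimality for greater odd values of $r$.

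The idea of the proof is to view $S$ as a space of quadratic forms on $\L^p\times\L^n$, and to find an irreducible variety of codimension $r$ on which they all vanish. Primitivity ensures that this variety lies in no hyperplane.

\subsection{Two lemmas}

The first lemma is a classical bound of Castelnuovo. We recall its proof by inner projection (compare \cite{HanKwak}), which works in every characteristic.

\begin{lemma}\label{castelnuovo}
Let $Z$ be an irreducible closed cone of codimension $c$ in a vector space $E$ over $\L$, and assume that $Z$ spans $E$. Then the quadratic forms that vanish on $Z$ make up a space of dimension at most $\binom{c+1}{2}$.
\end{lemma}

\begin{proof}
We use induction on $c$, the case $c=0$ being obvious. Let $c>0$. The set $\{v\in E: Z+\L v\subset Z\}$ is a linear subspace included in $Z$, and it differs from $Z$. Choose a smooth point $z$ of $Z$ outside of it. The closure $Z'$ of the image of $Z$ in $E/\L z$ has the same dimension as $Z$, since otherwise $Z$ would be the inverse image of $Z'$. Hence $Z'$ has codimension $c-1$.

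If a quadratic form $Q$ vanishes on $Z$, then its differential at $z$ vanishes on the tangent space $T_zZ$, and so lies in a fixed space of dimension $c$. If this differential is zero, then $Q$ induces a quadratic form on $E/\L z$ that vanishes on $Z'$. This gives the bound $c+\binom c2=\binom{c+1}{2}$.
\end{proof}

Now let $S$ be a primitive subspace of $\Mat_{n,p}(\L)$ with upper-rank $r$, and $S^\circ$ be its open subset of rank $r$ matrices. The set $\Gamma:=\{(M,x)\in S^\circ\times\L^p: Mx=0\}$ is a vector bundle of rank $p-r$ over $S^\circ$. Hence the closure $X$ of its image in $\L^p$ is an irreducible cone. Set
$$d:=\max_{x\in X}\dim Sx,\qquad X^\circ:=\{x\in X:\dim Sx=d\},$$
and let $Z$ be the closure of
$$\{(x,y)\in X^\circ\times\L^n: y^TSx=\{0\}\}$$
in $E:=\L^p\times\L^n$. The count of dimensions in the next lemma is the one that underlies the symmetry of the geometric rank of a tensor \cite{KMZ}.

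\begin{lemma}\label{varietyZ}
We have $\dim X=p-r+d$. Moreover, $Z$ is an irreducible cone of codimension $r$ in $E$, and it spans $E$.
\end{lemma}

\begin{proof}
The fibre of $\Gamma$ over a generic $x\in X$ is a non-empty open subset of $\{M\in S:Mx=0\}$, which has dimension $\dim S-d$. As $\dim\Gamma=\dim S+p-r$, the first statement follows. Next, $Z$ is the closure of a vector bundle of rank $n-d$ over $X^\circ$. It is therefore an irreducible cone of dimension $n+p-r$.

The triples $(M,x,y)$ with $M\in S^\circ$, $Mx=0$ and $M^Ty=0$ form an irreducible variety. By Lemma \ref{tangent} they all satisfy $y^TSx=\{0\}$, and a generic one satisfies $x\in X^\circ$. Hence $Z$ includes $\Ker M\times\Ker M^T$ for all $M\in S^\circ$. By (P2), it spans $E$.
\end{proof}

\subsection{Proof of Theorem \ref{largefields}}

Since $S_\L$ is primitive, we assume that $\K=\L$ until the last paragraph of the proof. The quadratic forms $Q_M:(x,y)\mapsto y^TMx$, with $M\in S$, vanish on $Z$. Thus point (a) follows from Lemmas \ref{castelnuovo} and \ref{varietyZ}.

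Assume now that $\dim S>\binom r2+1$. By (a), we have $r\geq2$. Denote by $\langle y,x\rangle$ the linear form $M\mapsto y^TMx$ on $S$.

\begin{claim}\label{dependent}
For all $(x,y)$ and $(x',y')$ in $Z$, the forms $\langle y',x\rangle$ and $\langle y,x'\rangle$ are linearly dependent.
\end{claim}

\begin{proof}
The condition is closed, so we can assume that $z=(x,y)$ and $z'=(x',y')$ are smooth points of $Z$ and that $x$ and $y$ are non-zero. Consider the plane $\Pi:=\L x\times\L y$. The differential of $Q_M$ at $z$ vanishes on $T_zZ$, and hence
$$S_z:=\{M\in S: Mx=0\ \text{and}\ M^Ty=0\}$$
has codimension at most $r$ in $S$. For $M\in S_z$, the form $Q_M$ factors through $E/\Pi$.

If $T_{z'}Z\cap\Pi=\{0\}$, then the projection of $Z$ to $E/\Pi$ is generically finite, and the closure of its image has codimension $r-2$. Lemma \ref{castelnuovo} then yields $\dim S\leq r+\binom{r-1}{2}=\binom r2+1$, which is false. So $T_{z'}Z$ contains a non-zero vector $(\lambda x,\mu y)$. Applying the differential of $Q_M$ at $z'$ to it, we find $\lambda\,y'^TMx+\mu\,y^TMx'=0$ for all $M\in S$.
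\end{proof}

Let $(x',y')\in Z$, with $x'$ and $y'$ non-zero. By (P1) and since $Z$ spans $E$, the forms $\langle y',x\rangle$ and $\langle y,x'\rangle$ are non-zero for generic $(x,y)\in Z$, and so they have the same kernel. As every dense subset of $Z$ spans $E$, we deduce that
\begin{equation}\label{samekernel}
\forall M\in S,\qquad Mx'=0\iff M^Ty'=0.
\end{equation}

\begin{claim}
We have $d=r$ and $X=\L^p$.
\end{claim}

\begin{proof}
For a subspace $T$ of $S$, set $d(T):=\max_{x\in X}\dim Tx$. Assume that $T\neq\{0\}$. Choose $(x',y')\in Z$ with $x'\neq0$ and $y'^TT\neq\{0\}$, and set $T':=\{M\in T:Mx'=0\}$. Then $\dim T\leq d(T)+\dim T'$. By \eqref{samekernel} we have $y'^TT'=\{0\}$, whereas $y'^TTx\neq\{0\}$ for generic $x\in X$. Hence $d(T')<d(T)$. By induction, $\dim T\leq\binom{d(T)+1}{2}$.

With $T=S$, this gives $d\geq r$. We conclude by the formula $\dim X=p-r+d$.
\end{proof}

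We shall use the following remark twice. Let $\alpha$ be a linear map of rank at least $2$, and $\gamma$ be a homogeneous polynomial map of degree $\delta\geq1$ such that $\alpha(x)$ and $\gamma(x)$ are linearly dependent for all $x$. Then, as the coordinates of $\alpha$ have no common factor, $\gamma=\Delta\alpha$ for some form $\Delta$ of degree $\delta-1$.

\begin{claim}
We have $n=p=r+1$.
\end{claim}

\begin{proof}
Let $x'\in X^\circ$, and let $y_1$ and $y_2$ be non-zero vectors of the $(n-r)$-dimensional space $(Sx')^\bot$. By \eqref{samekernel}, both maps $\alpha_i:x\mapsto\langle y_i,x\rangle$ have rank $r$. By Claim \ref{dependent}, for generic $(x,y)\in Z$, both $\alpha_1(x)$ and $\alpha_2(x)$ are multiples of $\langle y,x'\rangle$. Since $X=\L^p$, the above remark shows that $\alpha_1$ and $\alpha_2$ are collinear. By (P1), so are $y_1$ and $y_2$. Thus $n=r+1$, and transposing gives $p=r+1$.
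\end{proof}

For generic $x$, the line $(Sx)^\bot$ is now spanned by a vector $y(x)$ whose entries are forms of the same degree $\delta$ with no common factor. The variety $Z$ is the closure of the set of all pairs $(x,\lambda y(x))$. Hence the vectors $y(x)$ span $\L^n$, and $\delta\geq1$.

Fix $x'\in X^\circ$ such that $y':=y(x')\neq0$. The maps $\alpha:x\mapsto\langle y',x\rangle$ and $\beta:y\mapsto\langle y,x'\rangle$ have rank $r$, so $\Ker\alpha=\L x'$ and $\Ker\beta=\L y'$. By Claim \ref{dependent} and the above remark,
$$\beta(y(x))=\Delta(x)\,\alpha(x)$$
for a form $\Delta$ of degree $\delta-1$. Assume that $\delta>1$. Then $\Delta$ vanishes on some irreducible hypersurface of $\L^{r+1}$. At a generic point $x$ of it, $y(x)$ is a non-zero multiple of $y'$, whence $y'^TSx=\{0\}$, that is $x\in\L x'$. This is absurd because the hypersurface has dimension $r\geq2$.

Therefore $y(x)=Gx$ for an invertible matrix $G$, and $x^TG^TMx=0$ for all $x$ and all $M\in S$. Thus $G^TS\subset\Mata_{r+1}(\L)$, and $r$ is even.

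Finally, we return to an arbitrary field $\K$. The condition $G'^TS_\L\subset\Mata_{r+1}(\L)$ is a linear system in $G'$ with coefficients in $\K$. Every solution satisfies $G'x\in\L\,Gx$ for generic $x$, and hence is a multiple of $G$. So $G$ can be chosen with entries in $\K$, which completes the proof.

\section{Spaces whose upper-rank grows under an extension of scalars}\label{jumpsection}

\subsection{Main result}\label{jumpexamples}

\begin{theo}\label{jump}
Let $n\geq p>r\geq 0$, and let $S$ be an affine subspace of $\Mat_{n,p}(\F_q)$ such that $\urk S\leq r<\grk S$.
\begin{enumerate}[(a)]
\item We have $q\leq r+1$ and $\dim S\leq n(r-q+1)+\binom q2+1$.
\item If $S$ is a linear subspace, then $q\leq r$ and $\dim S\leq n(r-q)+\binom{q+1}{2}+2$.
\end{enumerate}
\end{theo}

Both bounds are attained whenever the stated condition on $q$ holds. The examples extend those given for $\F_2$ and $\F_3$ in \cite{Meshulam,dSPrevisited}. For an affine subspace $W$ of $\Mat_h(\K)$ and an integer $c\in\lcro 0,p-h\rcro$, denote by $W^{+c}$ the space of all $n$ by $p$ matrices whose first $c$ columns are arbitrary and whose other columns form a matrix $\begin{bmatrix}N&0\\0&0\end{bmatrix}$ with $N\in W$. Its dimension is $nc+\dim W$, and its upper-rank and generic rank exceed those of $W$ by $c$.

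For (a), take $W^{+(r-q+1)}$, where $W$ consists of the upper-triangular $q$ by $q$ matrices whose diagonal is $(u+\lambda)_{\lambda\in\F_q}$ for some $u\in\F_q$. For (b), choose pairwise non-collinear linear forms $\ell_0,\dots,\ell_q$ on $\F_q^2$, and take $W^{+(r-q)}$, where $W$ consists of the upper-triangular matrices whose diagonal is $(\ell_0(u),\dots,\ell_q(u))$ for some $u\in\F_q^2$. In both cases every matrix of $W$ has a zero diagonal entry, whereas $W_\L$ contains an invertible matrix.

\subsection{Two lemmas}

In the rest of this section, $\K=\F_q$. For a vector space $T$ over $\L$, denote by $J(T)$ the ideal of polynomial functions on $T$ that is generated by the $q$-th powers of the linear forms. In \emph{every} system of linear coordinates $(t_1,\dots,t_d)$, it is the monomial ideal $(t_1^q,\dots,t_d^q)$. The \textbf{radical} $\rad f$ of a non-zero polynomial $f$ is the product of its distinct irreducible factors, defined up to a scalar.

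\begin{lemma}\label{frobenius}
\begin{enumerate}[(a)]
\item If a non-zero form $f$ on $\L^d$ vanishes on $\F_q^d$, then $\rad f\in J(\L^d)$.
\item If a product of $e$ pairwise non-collinear non-zero linear forms on $T$ belongs to $J(T)$, then $e\geq q+1$, and these forms span a space of dimension at most $e-q+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The form $\rad f$ vanishes on $\F_q^d$, so its remainder modulo the polynomials $t_i^q-t_i$ is zero. This reduction leaves unchanged the monomials outside of $J(\L^d)$, and it lowers the degree of all the others. Hence no monomial of the first kind occurs in $\rad f$.

(b) A form of degree at most $q$ in $J(T)$ is the $q$-th power of a linear form, whence $e\geq q+1$ (compare \cite{KKPSSVW}). If $\rho$ of the factors are independent, we take them as coordinates. Every monomial of the product is then $t_1\cdots t_\rho$ times a monomial of degree $e-\rho$. As it has an exponent at least $q$, we get $e-\rho\geq q-1$.
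\end{proof}

The second lemma deals with directed graphs, in which cycles of length $2$ are allowed. See \cite{LQWWZ} for related links between cycles and spaces of matrices.

\begin{lemma}\label{digraph}
Let $m\geq k\geq0$. Consider a directed graph on $m$ vertices, without loops or multiple arcs, in which every family of vertex-disjoint cycles covers at most $k$ vertices. Then it has at most $\binom m2+\binom k2$ arcs.
\end{lemma}

\begin{proof}
This is obvious if $m=k$. If $m>k$, no family of disjoint cycles covers all the vertices. By the Frobenius--K\H{o}nig theorem, there are sets of vertices $A$ and $B$ with $\#A+\#B=m+1$ and with no arc from $A$ to $B$. A vertex of $A\cap B$ lies on at most $(m-\#B)+(m-\#A)=m-1$ arcs. We delete it and use induction.
\end{proof}

\subsection{Proof of Theorem \ref{jump}}

We shall prove a statement that only involves $\L$. Let $n\geq p\geq m\geq1$ and $\varepsilon\in\{0,1\}$. Set $\calM:=\L^\varepsilon\times\Mat_{n,p}(\L)$, with $\bfG$ acting trivially on the first factor. Let $F$ be the form on $\calM$ given by the upper-left $m$ by $m$ minor, multiplied by the additional coordinate if $\varepsilon=1$.

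\begin{prop}\label{abstractjump}
Let $T$ be a linear subspace of $\calM$. Assume that $F$ is non-zero on some space of the orbit $\bfG\cdot T$, and that $\rad(F_{|T'})\in J(T')$ for every such space $T'$. Then $k:=m+\varepsilon-q-1$ is non-negative, and
$$\dim T\leq\binom m2+\binom{k+1}{2}+2+(n-m)k=nk+\binom{m-k}{2}+2.$$
\end{prop}

Theorem \ref{jump} follows with $m=r+1$. For (b), take $\varepsilon=0$ and $T=S_\L$. For (a), take $\varepsilon=1$ and let $T$ be the span of $\{1\}\times S$, which has dimension $\dim S+1$. In both cases, for all $\gamma\in\bfG$ the form $F\circ\gamma$ vanishes at the $\F_q$-rational points of $T$, so the assumptions hold by Lemma \ref{frobenius}(a).

\begin{proof}[Proof of Proposition \ref{abstractjump}]
The radical of a form does not behave well under degenerations. We get around this by keeping fixed a pencil on which all its roots are visible.

\vskip 2mm
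\noindent\textbf{Step 1: A diagonal pencil.}
Let $\calD\subset\calM$ be the product of $\L^\varepsilon$ with $\Vect(E_{1,1},\dots,E_{m,m})$. Denote its coordinates by $d_i$, for $i\in\lcro1-\varepsilon,m\rcro$, so that $F=\prod_id_i$ on $\calD$.

Let $e$ be the greatest degree of $\rad(F_{|T'})$ for $T'\in\bfG\cdot T$ with $F_{|T'}\neq0$. We can assume that it is attained at $T$. Since a generic line meets a reduced hypersurface transversally, there are $A$ and $B$ in $T$ such that $F(A)\neq0$ and the polynomial $F(uA-B)\in\L[u]$ has $e$ distinct roots. Operations on the first $m$ rows and the first $m$ columns only multiply $F$ by a scalar. We can thus assume that the upper-left $m$ by $m$ block of $A$ is $I_m$ and that the one of $B$ is upper-triangular.

Multiply the $a$-th row by $\tau^{-a}$ and the $a$-th column by $\tau^a$ for $a\leq m$, and all the other rows and columns by $\tau^{m+1}$. As $\tau$ goes to $0$, the elements $A$ and $B$ go to elements $A_0$ and $B_0$ of $\calD$, and $F(uA_0-B_0)=F(uA-B)$. Hence the projective variety $\Omega$ of all degenerations of $T$ that contain $A_0$ and $B_0$ is non-empty.

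\vskip 2mm
\noindent\textbf{Step 2: If $T_0\in\Omega$, and if $T_1$ is a subspace of $T_0$ that contains $A_0$ and $B_0$, then $\rad(F_{|T_1})\in J(T_1)$.}
Let $\mathcal{U}$ be the open subset of the Grassmannian defined by $F_{|T'}\neq0$. Let $\Theta$ be the set of all $T'\in\mathcal{U}$ for which $J(T')$ contains a non-zero form $g$ of degree $e$ such that $F_{|T'}$ divides $g^{m+\varepsilon}$. Over $\mathcal{U}$, the forms of degree $e$ in $J(T')$ make up a vector bundle, and the multiples of $F_{|T'}$ of a given degree make up a subbundle of the bundle of all forms of that degree. So $\Theta$ is the image of a closed subset of a projective bundle, and it is closed in $\mathcal{U}$. It includes $(\bfG\cdot T)\cap\mathcal{U}$, as one can take for $g$ a multiple of the radical. Hence $T_0\in\Theta$.

Let $g$ be a corresponding form on $T_0$. It is a multiple of $\rad(F_{|T_0})$, whose degree is at least $e$ because $F(uA_0-B_0)$ has $e$ distinct roots. So $g=\rad(F_{|T_0})$, and in particular $g(A_0)\neq0$. Then $g_{|T_1}\neq0$, and the same argument gives $\rad(F_{|T_1})=g_{|T_1}\in J(T_1)$.

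\vskip 2mm
\noindent\textbf{Step 3: A fixed point.}
Let $\bfH$ be the group of all pairs
$$\left(\begin{bmatrix}\Delta&*\\0&\Delta'\end{bmatrix},\begin{bmatrix}\Delta^{-1}&*\\0&\Delta''\end{bmatrix}\right)\in\bfG$$
in which $\Delta,\Delta',\Delta''$ are diagonal and $\Delta$ has size $m$. It is connected and solvable, and it fixes $\calD$ pointwise. Hence it fixes some $T_0\in\Omega$. Its diagonal torus acts on the matrix units outside of $\calD$ through distinct non-trivial characters. Therefore $T_0$ is spanned by $D:=T_0\cap\calD$ and by matrix units. Moreover:
\begin{equation}\label{moves}
\begin{array}{l}
\text{if $E_{a,b}\in T_0$ and $a>m$, then $E_{a',b}\in T_0$ for all $a'\leq m$;}\\
\text{if $E_{a,b}\in T_0$ and $b>m$, then $E_{a,b'}\in T_0$ for all $b'\leq m$.}
\end{array}
\end{equation}
Consider the directed graph on $\lcro1,m\rcro$ that has an arc from $a$ to $b$ whenever $E_{a,b}\in T_0$. Here loops are allowed, and they count as cycles.

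\vskip 2mm
\noindent\textbf{Step 4: Disjoint cycles cover at most $k$ vertices, and $\dim D\leq k+2$.}
Take a family of vertex-disjoint cycles. Let $\Lambda$ be the set of the vertices of its loops, and $\Sigma$ be the set of the indices in $\lcro1-\varepsilon,m\rcro$ that it does not cover. Let $T_1$ be spanned by $D$ and by the units $E_{a,b}$ attached to the arcs of the family. Then $T_1$ is the direct sum of the lines spanned by these units and of $D':=D\cap\bigcap_{a\in\Lambda}\Ker d_a$. Denote by $u_{a,b}$ the coordinate along $E_{a,b}$. For $i\notin\Lambda$, the form $d_i$ depends only on the component in $D'$, and it is non-zero since $F(A_0)\neq0$. We have
$$F_{|T_1}=\prod_cF_c\cdot\prod_{i\in\Sigma}d_i,$$
where $c$ runs over the cycles of the family, $F_c=u_{a,a}$ if $c$ is a loop at $a$, and otherwise
$$F_c=\prod_{i\text{ vertex of }c}d_i\ \pm\prod_{(a,b)\text{ arc of }c}u_{a,b}.$$
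Set $\pi:=\rad\bigl(\prod_{i\in\Sigma}d_i\bigr)$. The form $\pi\prod_cF_c$ is a multiple of $\rad(F_{|T_1})$, so it belongs to $J(T_1)$ by Step 2. In it, the coefficient of the product of all the $u_{a,b}$'s is $\pm\pi$. Since $J(T_1)$ is a monomial ideal and $q\geq2$, we get $\pi\in J(D')$. By Lemma \ref{frobenius}(b), $\#\Sigma\geq q+1$, which means that at most $k$ vertices are covered.

For the empty family, this gives $k\geq0$. In that case the forms $d_i$ span the dual of $D'=D$, so Lemma \ref{frobenius}(b) also gives $\dim D\leq m+\varepsilon-q+1=k+2$.

\vskip 2mm
\noindent\textbf{Step 5: Counting.}
By Lemma \ref{digraph}, at most $\binom m2+\binom k2$ arcs are not loops. It remains to count the units of $T_0$ outside of the upper-left block. None has both indices greater than $m$: otherwise \eqref{moves} would give a loop at every vertex, whereas $k<m$.

Let $C$ be the set of all $b\leq m$ such that $E_{a,b}\in T_0$ for some $a>m$, and $R$ be the set of all $a\leq m$ such that $E_{a,b}\in T_0$ for some $b>m$. By \eqref{moves}, each vertex of $C\cup R$ carries a loop, and each vertex of $C\cap R$ forms a cycle of length $2$ with any other vertex. Pair as many vertices of $C\cap R$ as possible with distinct vertices outside of $C\cup R$, and use loops for the rest of $C\cup R$. This covers $\min(m,\#C+\#R)$ vertices. Hence $\#C+\#R\leq k$, and there are at most $(n-m)k$ units outside of the block. In total,
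$$\dim T=\dim T_0\leq(k+2)+\binom m2+\binom k2+(n-m)k,$$
as claimed.
\end{proof}

\section{Primitive spaces over small fields}\label{smallsection}

\subsection{Main result}

\begin{theo}\label{smallfields}
Let $q\leq r$. The greatest dimension of a primitive space of matrices over $\F_q$ with upper-rank $r$ is
$$\binom{r+1}{2}+\binom{r-q+1}{2}+2.$$
\end{theo}

In particular, the condition $\#\K>r$ in Theorem \ref{largefields} is optimal. To see that this dimension is attained, take $\ell_0,\dots,\ell_q$ as in Section \ref{jumpexamples}. Consider all the block upper-triangular matrices of $\Mat_{r+1}(\F_q)$ whose diagonal blocks are
$$\ell_0(u),\ A,\ \ell_1(u),\ \dots,\ \ell_q(u),\qquad\text{with $u\in\F_q^2$ and $A\in\Mat_{r-q}(\F_q)$.}$$
They are singular, and they form a space of the stated dimension. Its generic rank is $r+1$, so (P1) holds. Take $A$ invertible and $u\neq0$ with $\ell_q(u)=0$. The rank is then $r$ and, by varying the last column, we can put in the kernel any vector whose last entry is $1$. Using $\ell_0$ and the first row in the same way, we obtain (P2).

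For the upper bound, the difficulty is that the bound of Theorem \ref{jump} depends on the size of the matrices. The next result reduces the problem to square matrices of size $r+1$.

\begin{prop}\label{injective}
Let $S$ be a linear subspace of $\Mat_{n,p}(\F_q)$ with upper-rank $r$ that satisfies (P2), and set $m:=r+1$. Then, for generic $P\in\Mat_{m,n}(\L)$ and $Q\in\Mat_{p,m}(\L)$, the map $M\mapsto PMQ$ is injective on $S_\L$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{smallfields}, assuming Proposition \ref{injective}]
Let $S$ be primitive with upper-rank $r$. If $\grk S=r$, then Theorem \ref{largefields} applies. Otherwise, for generic $P$ and $Q$, the space $T:=PS_\L Q\subset\Mat_m(\L)$ is isomorphic to $S_\L$, and the determinant is non-zero on it. As $M\mapsto\det(PMQ)$ vanishes on $S$, Lemma \ref{frobenius}(a) gives $\rad(\det_{|T})\in J(T)$, and the same holds for all the spaces equivalent to $T$. We apply Proposition \ref{abstractjump} with $n=p=m$ and $\varepsilon=0$, so that $k=r-q$.
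\end{proof}

The rest of the section is devoted to Proposition \ref{injective}. Adding zero rows and columns preserves (P2), so we assume that $n$ and $p$ are greater than $m$. We set $T:=S_\L$.

\subsection{Generic blocks}

For subspaces $Y\subset\L^n$ and $X\subset\L^p$, set
$$T(Y,X):=\{M\in T:\ \forall(y,x)\in Y\times X,\ y^TMx=0\}.$$
Let $y_1,\dots,y_{m+1}\in\L^n$ and $x_1,\dots,x_{m+1}\in\L^p$ be generic. For $i$ and $j$ in $\lcro0,m+1\rcro$, set
$$Y_i:=\Vect(y_1,\dots,y_i),\quad X_j:=\Vect(x_1,\dots,x_j),\quad\kappa(i,j):=\dim T(Y_i,X_j).$$
Our aim is to prove that $\kappa(m,m)=0$. Set
$$a(i,j):=\kappa(i-1,j)-\kappa(i,j)\quad\text{and}\quad b(i,j):=\kappa(i,j-1)-\kappa(i,j).$$
Thus $a(i,j)$ is the dimension of the space of linear forms $y_i^TT(Y_{i-1},X_j)_{|X_j}$. Whenever the terms are defined,
\begin{align}
a(i-1,j)&\geq a(i,j),& b(i,j-1)&\geq b(i,j),\label{mono1}\\
a(i,j-1)&\geq\min\bigl(j-1,a(i,j)\bigr),& b(i-1,j)&\geq\min\bigl(i-1,b(i,j)\bigr),\label{mono2}
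\end{align}
and
\begin{equation}\label{mixed}
a(i,j-1)-a(i,j)=b(i-1,j)-b(i,j).
\end{equation}
Indeed, the first inequality of \eqref{mono1} comes from $T(Y_{i-1},X_j)\subset T(Y_{i-2},X_j)$. The first one of \eqref{mono2} is obtained by restricting the above space of forms to the generic hyperplane $X_{j-1}$ of $X_j$. The other two follow by transposition, and \eqref{mixed} is immediate from the definitions.

\begin{Def}
In $\lcro0,m+1\rcro^2$, the step from $(i,j)$ to $(i-1,j)$ is \textbf{allowed} when $a(i,j)\geq m+1-i$, and the step from $(i,j)$ to $(i,j-1)$ is \textbf{allowed} when $b(i,j)\geq m+1-j$. A point is \textbf{reachable} when a sequence of allowed steps leads to it from $(m+1,m+1)$.
\end{Def}

The next lemma uses leading entries, as in \cite{Meshulam}, together with a version of Galligo's theorem on generic initial ideals (see \cite{Green}).

\begin{lemma}\label{staircase}
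Let $s$ and $t$ be non-negative integers such that $(m-t,m-s)$ is reachable. Let $T'$ be a subspace of $T$ that includes $T(Y,X)$ for generic $Y$ and $X$ of dimensions $m-t$ and $m-s$. Then $T'$ has a $\bfB$-stable degeneration that contains the matrices
\begin{equation}\label{units}
E_{m+1-c,\,c}\quad(1\leq c\leq t)\qquad\text{and}\qquad E_{c,\,m+1-c}\quad(1\leq c\leq s).
\end{equation}
\end{lemma}

\begin{proof}
The spaces $T$ and $T'$ have the same numbers $\kappa(i,j)$ for $i\geq m-t$ and $j\geq m-s$. Take a path of allowed steps from $(m+1,m+1)$ to $(m-t,m-s)$, and extend it to a monotone lattice path between $(n,p)$ and $(0,0)$. Starting from $(0,0)$, each step adds one row or one column to an upper-left block. Give the weight $2^\nu$ to the row or column added at the $\nu$-th step, and give to each cell the sum of the weights of its row and its column. Distinct cells have distinct weights. For $(i,j)$ on the path, the cells of the upper-left $i$ by $j$ block are lighter than all the others.

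Let $\calV_w$ be the space of all matrices supported by the cells of weight at least $w$. We replace $T'$ with a generic equivalent space, so that each $\dim(T'\cap\calV_w)$ is minimal over the orbit. The \emph{leading cell} of a non-zero matrix is the lightest cell in which it has a non-zero entry. Let $T_0$ be spanned by the units attached to the leading cells of the elements of $T'$. Multiplying every row and column by $\tau$ to the power of its weight, and letting $\tau$ go to $0$, we see that $T_0$ is a degeneration of $T'$.

Let $M\in T'$ have leading cell $(i,j)$, of weight $w$, with $i>1$. Let $\xi:=E_{i-1,i}\in\Mat_n(\L)$. By minimality, Lemma \ref{tangent} applies to the maps from $T'$ to $\Mat_{n,p}(\L)/\calV_w$ induced by $N\mapsto N$ and $N\mapsto\xi N$. It gives $\xi M\in T'+\calV_w$. The leading cell of $\xi M$ is $(i-1,j)$, whose weight is less than $w$. Hence $E_{i-1,j}\in T_0$. The same argument applies to columns, so $T_0$ is $\bfB$-stable.

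Finally, let $1\leq c\leq t$ and $i:=m+1-c$. The path has an allowed step from some $(i,j)$ to $(i-1,j)$. The number of leading cells among the first $j$ cells of the $i$-th row is $\kappa(i-1,j)-\kappa(i,j)\geq c$. As $T_0$ is $\bfB$-stable, it contains $E_{i,c}$. The other units are obtained in the same way.
\end{proof}

\begin{lemma}\label{plateau}
There are $i$ and $j$ in $\lcro2,m+1\rcro$ such that $i+j\geq m+3$, the point $(i-1,j-1)$ is reachable and, with $t:=m+1-i$ and $s:=m+1-j$,
$$a(i,j)=a(i-1,j)=a(i,j-1)=t,\qquad b(i,j)=b(i,j-1)=b(i-1,j)=s.$$
\end{lemma}

\begin{proof}
Assume that some point $(m-t,m-s)$ with $s+t=m$ is reachable. Then the $m$ units \eqref{units} lie in distinct rows and distinct columns, so their product is non-zero. They belong to a degeneration of $T$ by Lemma \ref{staircase}. This contradicts Lemma \ref{products}(a), whose conclusion is closed and $\bfG$-invariant. Hence every reachable point $(i,j)$ satisfies $i+j>m$.

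Call a reachable point \emph{good} when both steps from it are allowed. The point $(m+1,m+1)$ is good. Choose a good point $(i,j)$ with $i+j$ minimal, and define $s$ and $t$ as stated. As $(i-1,j)$ is reachable, we have $i+j\geq m+2$, that is $i-1\geq s$ and $j-1\geq t$. By \eqref{mono2},
$$b(i-1,j)\geq s\quad\text{and}\quad a(i,j-1)\geq t.$$
Thus the steps from $(i-1,j)$ and from $(i,j-1)$ to $(i-1,j-1)$ are allowed. In particular $i+j\geq m+3$, whence $i\geq2$ and $j\geq2$.

Since $(i-1,j)$ is not good, we have $a(i-1,j)\leq t$. By \eqref{mono1}, $a(i-1,j)=a(i,j)=t$. Likewise $b(i,j-1)=b(i,j)=s$. If both sides of \eqref{mixed} were positive, then \eqref{mono1} would give $a(i-1,j-1)>t$ and $b(i-1,j-1)>s$, and $(i-1,j-1)$ would be good. So both sides are zero.
\end{proof}

\subsection{Proof of Proposition \ref{injective}}

Fix $i,j,s,t$ as in Lemma \ref{plateau}. We first show that the equalities in that lemma come from a compression space, in the spirit of the crystallization principle for generic initial ideals \cite{Green}.

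\begin{claim}\label{firstcrystal}
The space $X':=\{x\in X_j: T(Y_{i-1},X_j)\,x=\{0\}\}$ has codimension $t$ in $X_j$ and, generically, it depends only on $X_j$.
\end{claim}

\begin{proof}
Fix a generic $X_j$ and write $T_l:=T(Y_l,X_j)$. For $y\in\L^n$, consider the map $\varphi_y:M\mapsto(y^TM)_{|X_j}$ on $T_{i-2}$. It depends linearly on $y$, and its rank for generic $y$ is $a(i-1,j)=t$. The kernel of $\varphi_{y_{i-1}}$ is $T_{i-1}$. By Lemma \ref{tangent},
$$\forall y\in\L^n,\quad\varphi_y(T_{i-1})\subset\varphi_{y_{i-1}}(T_{i-2}).$$
As $\dim\varphi_{y_i}(T_{i-1})=a(i,j)=t$, we obtain
$$\varphi_{y_i}(T_{i-1})=\varphi_{y_i}(T_{i-2})=\varphi_{y_{i-1}}(T_{i-2}),$$
and $X'$ is the common kernel of this $t$-dimensional space of forms. The first expression is symmetric in $y_1,\dots,y_{i-1}$, the second one does not involve $y_{i-1}$, and the third one does not involve $y_i$. So this space, as a rational function of $(y_1,\dots,y_i)$, is constant.
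\end{proof}

We write $X'(X_j)$ for that space. By transposition, we also have a subspace $Y'(Y_i)$ of codimension $s$ in $Y_i$ that annihilates $T(Y_i,X_{j-1})$ on the left. Both have dimension $i+j-m-1>0$.

\begin{claim}\label{secondcrystal}
There are subspaces $Y''\subset\L^n$ and $X''\subset\L^p$, defined over $\F_q$ and of codimensions $s$ and $t$, such that $T(Y_{i-1},X_{j-1})\subset T(Y'',X'')$ for generic $Y_{i-1}$ and $X_{j-1}$.
\end{claim}

\begin{proof}
The intersection of $T(Y_{i-1},X_j)$ and $T(Y_i,X_{j-1})$ is $T(Y_i,X_j)$. As $a(i,j-1)=a(i,j)$, comparing dimensions gives
$$T(Y_{i-1},X_{j-1})=T(Y_{i-1},X_j)+T(Y_i,X_{j-1})\subset T\bigl(Y'(Y_i),X'(X_j)\bigr).$$
The left-hand side involves neither $y_i$ nor $x_j$. Let $X''$ be the span of the values of the rational map $x\mapsto X'(X_{j-1}+\L x)$. It depends only on $X_{j-1}$. Define $Y''$ from $Y_{i-1}$ in the same way. Then
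\begin{equation}\label{inclusion}
T(Y_{i-1},X_{j-1})\subset T(Y'',X'').
\end{equation}
The non-zero space $X'(X_j)$ is not included in the generic hyperplane $X_{j-1}$ of $X_j$. Hence $X''+X_{j-1}$ contains the generic vector $x_j$. Therefore
$$X''+X_{j-1}=\L^p,\quad\text{and likewise}\quad Y''+Y_{i-1}=\L^n.$$

Now set
$$N:=\{x\in\L^p:\ \forall y\in Y'',\ y^T\,T(Y_{i-1},X_j)\,x=\{0\}\}.$$
By \eqref{inclusion}, $X''\subset N$. As $Y''+Y_{i-1}=\L^n$, we have $N\cap X_j=X'(X_j)\subset X''$. As $X''+X_j=\L^p$, it follows that $N=X''$ and that this space has codimension $t$.

However, $N$ depends only on $Y_{i-1}$ and $X_j$, and not on the hyperplane $X_{j-1}$ of $X_j$. So $X''$ takes the same value at $\Vect(x_1,\dots,x_{j-1})$ and at $\Vect(x_2,\dots,x_j)$. Replacing the vectors one at a time, we see that it takes the same value at two independent generic subspaces. Thus $X''$ is generically constant, and so is $Y''$.

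The constant value of $X''$ is the smallest subspace that includes $X'(X)$ for generic $X$ of dimension $j$. This description involves only $T$, which is stable under the Galois group of $\L$ over $\F_q$. Hence $X''$ is stable under that group, and so it is defined over $\F_q$. The same goes for $Y''$.
\end{proof}

Set $V:=(Y'')^\bot$ and $W:=(X'')^\bot$, which have dimensions $s$ and $t$. Set
$$T':=T(Y'',X'')=T\cap\calR(V,W)\quad\text{and}\quad d:=m-s-t=i+j-m-2\geq1.$$

\begin{claim}\label{absorbing}
For all $M\in S$, the bilinear form $(y,x)\mapsto y^TMx$ has rank less than $d$ on $Y''\times X''$.
\end{claim}

\begin{proof}
Consider the quadruples $(T_1,V_1,W_1,\L\omega)$ in which $V_1\subset\L^n$ and $W_1\subset\L^p$ have dimensions $s$ and $t$, the space $T_1\subset\calR(V_1,W_1)$ has the same dimension as $T'$, and $\omega$ is a non-zero element of $\Lambda^d(\L^n/V_1)\otimes\Lambda^d(\L^p/W_1)$ such that
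$$\forall N_1,\dots,N_{s+t}\in T_1,\quad\omega\wedge N_1\wedge\cdots\wedge N_{s+t}=0.$$
They form a projective variety $\mathcal{Y}$ on which $\bfG$ acts.

Assume that the claim fails for some $M\in S$. Then $M^{(d)}$ has a non-zero image $\omega$ in $\Lambda^d(\L^n/V)\otimes\Lambda^d(\L^p/W)$. As $V$ and $W$ are defined over $\F_q$, we have $T'=S'_\L$ with $S':=S\cap\calR(V,W)$. By Lemma \ref{products}(b), $(T',V,W,\L\omega)\in\mathcal{Y}$. The image of $\mathcal{Y}$ under the first projection is closed and $\bfG$-stable, so it contains every degeneration of $T'$.

By Claim \ref{secondcrystal} and since $(i-1,j-1)=(m-t,m-s)$, Lemma \ref{staircase} provides a $\bfB$-stable degeneration $T_0$ of $T'$ that contains the units \eqref{units}. By Borel's theorem, $\bfB$ fixes a point $(T_0,V_0,W_0,\L\omega_0)$ in the fibre of $\mathcal{Y}$ over $T_0$. This forces $V_0=\Vect(e_1,\dots,e_s)$, $W_0=\Vect(e_1,\dots,e_t)$ and, up to a scalar,
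$$\omega_0=(e_{s+1}\wedge\cdots\wedge e_{m-t})\otimes(e_{t+1}\wedge\cdots\wedge e_{m-s}).$$
The product of $\omega_0$ with the $s+t$ units \eqref{units} is then $\pm(e_1\wedge\cdots\wedge e_m)\otimes(e_1\wedge\cdots\wedge e_m)$. It is non-zero, which contradicts the definition of $\mathcal{Y}$.
\end{proof}

We can now conclude. If $t>0$, choose a hyperplane $H$ that includes $X''$ and is defined over $\F_q$. By Claim \ref{absorbing}, the restriction to $H$ of every matrix of $S$ has rank at most $(d-1)+s+(t-1)=r-1$, which contradicts (P2). Hence $t=0$, and likewise $s=0$. Then $i=j=m+1$, and Claim \ref{secondcrystal} reads $T(Y_m,X_m)\subset T(\L^n,\L^p)=\{0\}$. This proves Proposition \ref{injective}, and Theorem \ref{smallfields} with it.

\section{Large spaces of bounded rank matrices}\label{structuresection}

\subsection{The results}

In this section $\K$ is an arbitrary field and $n\geq p>r\geq2$. Set
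$$\beta(k):=n(r-k)+\binom{k+1}{2}.$$
Since $\beta(k)-\beta(k+1)=n-k-1$, this function decreases strictly on $\lcro0,r\rcro$, from Flanders's bound $nr$ down to $\binom{r+1}{2}$.

\begin{theo}\label{structure}
Let $k\in\lcro1,r\rcro$, and let $S$ be a linear subspace of $\Mat_{n,p}(\K)$ with $\urk S\leq r$ and $\dim S>\beta(k)$. If $\K$ has $q\leq r$ elements, assume also that $\dim S>\beta(q)+2$. Then $S$ is equivalent to a subspace of
\begin{equation}\label{normalform}
\calR(s,t)+\left\{\begin{bmatrix}[0]_{s\times t}&0&0\\0&N&0\\0&0&0\end{bmatrix}: N\in W\right\},
\end{equation}
where $W$ is zero or primitive, $\urk W<k$ and $s+t+\urk W\leq r$.
\end{theo}

The additional assumption is automatic if $q>k+1$. The proof shows that $\#\K>\urk W$, and then the size of the matrices of $W$ is bounded in terms of $k$ alone \cite{AtkLloydPrim}. Thus, for each $k$, the classification is reduced to a problem that does not involve $n$, $p$ or $r$. For instance, the case $k=4$ is settled by the classification in \cite{AtkinsonPrim}. The case $k=2$ leads to the following result.

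\begin{theo}\label{optimal}
Consider the subspaces of $\Mat_{n,p}(\K)$ with upper-rank at most $r$ that are not $r$-decomposable. Their greatest dimension is given by the following table:
$$\begin{array}{c|c|c|c}
&\#\K=2&\#\K=3&\#\K>3\\\hline
\text{linear subspaces}&n(r-2)+5&n(r-2)+3&n(r-2)+3\\
\text{affine subspaces}&n(r-1)+2&n(r-2)+4&n(r-2)+3
\end{array}$$
There is one exception: for linear subspaces with $\#\K=3$ and $(n,p,r)=(4,4,3)$, the greatest dimension is $8$.
\end{theo}

The value $n(r-2)+3$ is attained by the known example $\Mata_3(\K)^{+(r-2)}$. Indeed, assume that this space maps a subspace $X$ of codimension $t$ into a subspace of dimension $s$, with $s+t=r$. As $s<n$, the first $r-2$ coordinates vanish on $X$. Then $s\leq2$, and $\Mata_3(\K)$ maps some $(s+1)$-dimensional subspace of $\K^3$ into an $s$-dimensional one, which is impossible. The other values, including the exceptional one, are attained by the examples of Section \ref{jumpexamples}. These are not $r$-decomposable because their generic rank exceeds $r$.

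\subsection{A lemma}

The following lemma combines Theorem \ref{largefields} with the decomposition of Atkinson and Lloyd \cite[Theorem 1]{AtkLloydPrim}, which we carry out for the generic rank.

\begin{lemma}\label{decomposition}
Let $S$ be a linear subspace of $\Mat_{n,p}(\K)$ with $\grk S\leq r$. Then $S$ is equivalent to a subspace of a space \eqref{normalform}, where $W_\L$ is zero or primitive and where $l:=\grk W$ satisfies $s+t+l\leq r$ and $\dim S\leq\beta(l)$. In particular, if $\dim S>\beta(2)$ then $S$ is $r$-decomposable.
\end{lemma}

\begin{proof}
Choose bases over $\K$ and a pair $(s,t)$, with $s+t$ maximal, such that the space $W_0$ of the lower-right $n-s$ by $p-t$ blocks of $S$ has generic rank $l:=\grk S-s-t$.

A row vector $\varphi$ over $\L$ vanishes on the kernels of all the rank $l$ matrices of $(W_0)_\L$ if and only if $\rk\begin{bmatrix}N\\\varphi\end{bmatrix}\leq l$ for all $N\in(W_0)_\L$. This is a linear system in $\varphi$ with coefficients in $\K$. If it had a non-zero solution, it would have one over $\K$, and restricting to its kernel would lower the generic rank of $W_0$ by $1$. This contradicts the maximality of $s+t$. The same holds for the transpose, so $(W_0)_\L$ satisfies (P2).

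If $l=0$, then $W_0=\{0\}$. Otherwise, we change bases and delete zero rows and columns until (P1) holds, and we obtain a space $W$ such that $W_\L$ is primitive. By Theorem \ref{largefields}, in either case
$$\dim S\leq n(s+t)+\binom{l+1}{2}\leq\beta(l).$$
Finally, $l\neq1$ because every linear space with upper-rank $1$ is $1$-decomposable, and hence is not primitive. So $\dim S>\beta(2)$ implies $l=0$.
\end{proof}

\subsection{Proofs of Theorems \ref{structure} and \ref{optimal}}

\begin{proof}[Proof of Theorem \ref{structure}]
We have $\grk S\leq r$: this is clear if $\K$ is infinite, and otherwise it follows from Theorem \ref{jump}(b). We apply Lemma \ref{decomposition}. As $\beta$ is decreasing, the assumptions give $l<k$ and $l<\#\K$. Hence the upper-rank equals the generic rank for $W$, and also for every space obtained from an equivalent of $W$ by deleting a row or a column. Therefore $W$ is zero or primitive, with upper-rank $l$.
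\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
Only the upper bounds remain to be proved. Let $S$ be an affine subspace with $\urk S\leq r$ that is not $r$-decomposable. If $\grk S\leq r$, then the linear span of $S$ also has generic rank at most $r$, since the scalar multiples of the elements of $S_\L$ are dense in its extension to $\L$. By Lemma \ref{decomposition}, $\dim S\leq\beta(2)=n(r-2)+3$.

Assume now that $\grk S>r$, so that $\K$ is a finite field $\F_q$. By Theorem \ref{jump}(a), we have $q\leq r+1$ and $\dim S\leq\beta(q-1)+1$. This bound equals $n(r-1)+2$ if $q=2$ and $n(r-2)+4$ if $q=3$, and it is at most $\beta(2)$ if $q>3$.

If in addition $S$ is linear, Theorem \ref{jump}(b) gives $q\leq r$ and $\dim S\leq\beta(q)+2$. For $q=2$ this bound is $n(r-2)+5$. For $q=3$ it is $\beta(2)+5-n$, which exceeds $\beta(2)$ only if $(n,p,r)=(4,4,3)$, and then it equals $8$.
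\end{proof}

\end{document}
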